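\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{{\rm P}}

\title{Folded hyperk\"ahler metrics and a quadratic recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The aim of this paper is an elementary construction of the folded hyperk\"ahler metrics which Hitchin met in \cite{Hit}, on replacing the gauge group of a Higgs bundle by the symplectic diffeomorphisms of the 2-sphere. Such a metric lives on a 4-manifold and passes from positive to negative definite across a hypersurface $X$, the {\it fold}, while its three K\"ahler forms stay smooth. One form pulls back to zero on $X$. The other two leave there a pair of closed 2-forms whose kernels span a contact distribution. Theorem 1 of \cite{Hit} says that every real analytic pair of this kind gives rise, in a natural way, to a folded metric near $X$.

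We know of two earlier proofs. The one in \cite{Hit}, from an idea of Biquard, builds a twistor space, deforms rational curves in it by Kodaira's theorem and studies the jump in their normal bundle. Biquard then found a much shorter one \cite[Th\'eor\`eme 3]{Biq}, which Niehoff and Reall adapted to folds with no involution \cite{NR}. He turns the data into volume-preserving vector fields and solves Nahm's equations for them by the Cauchy--Kovalevskaya theorem. He then invokes the theorem of Ashtekar, Jacobson and Smolin \cite{AJS} that a volume-preserving solution yields a hyperk\"ahler metric.

Here we shall write the three forms down as power series. Each coefficient is obtained from the earlier ones by taking cross products and applying $d$. The forms are closed by construction. They satisfy the hyperk\"ahler relations because $u\times v$ is orthogonal to $u$ and $v$, and the series converge by comparison with the Catalan numbers. The coefficients are defined on all of $X$, so there is nothing to patch, and both the involution and naturality can be read off from the formula. We therefore need no twistor theory, no existence or uniqueness theorem for differential equations, and not the theorem of \cite{AJS}. The proof, in Section 3, uses only vector algebra in $\R^3$ and power series.

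The closest earlier work is Biquard's. When closed 2-forms are identified with divergence-free vector fields, our series become the Taylor series of his solution, and the observation that Nahm's equations can be started at the fold is due to him. What we contribute is a direct argument which dispenses with the two theorems he quotes. Evolutions of closed 2-forms away from a fold are treated in \cite{Bry},\cite{FLS}, formal series solutions of the equations of \cite{AJS} appear in \cite{Gr}, and the method of majorants goes back to Cauchy. Biquard adds to Hitchin's theorem a uniqueness statement, which we do not reprove.

In the last section we turn to the other theorem of \cite{Hit}, which characterizes the circle-invariant folded metric over a compact Riemann surface, and obtain it from the second derivative test.

\section{Folding}

Let $\omega_1,\omega_2,\omega_3$ be closed 2-forms on a 4-manifold $M$ such that
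\begin{equation}
\omega_i\wedge\omega_j=\delta_{ij}\,\nu
\label{hk}
\end{equation}
for some 4-form $\nu$. Where $\nu\neq0$ this is the usual description of a hyperk\"ahler metric, up to sign. The relations (\ref{hk}) provide the metric and the quaternionic structure by linear algebra. Moreover, almost complex structures $I,J,K$ which are orthogonal, obey the quaternion relations and have closed 2-forms are integrable \cite[Lemma 6.8]{Hit0}.

Suppose now that $\tau$ is an involution of $M$ whose fixed point set is a hypersurface $X$. Following \cite[Section 5]{Hit}, we call the triple an {\it $\alpha$-folded hyperk\"ahler structure with involution} if
\begin{itemize}
\item[(a)] $\tau^*\omega_1=-\omega_1$, $\tau^*\omega_2=\omega_2$ and $\tau^*\omega_3=\omega_3$;
\item[(b)] $\nu$ vanishes transversally on $X$, and nowhere else;
\item[(c)] at each point of $X$ the $\omega_i$ are linearly independent in $\Lambda^2T^*M$ and are divisible by a common 1-form.
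\end{itemize}

\begin{ex}
Let $\Sigma$ be a hyperbolic surface, with local coordinate $z=x+iy$ in the upper half-plane, and let $X$ be the unit circle bundle in its canonical bundle $K$. On $X$ we have the tautological form $\sigma=e^{i\phi}dz/y$ and the contact form $\varphi=dx/y-d\phi$. The {\it canonical model} of \cite{Hit} is given on $X\times(-1,1)$ by
\begin{equation}
\omega_1=d(s\varphi),\qquad \omega_2+i\omega_3=d\big(\sqrt{1-s^2}\,\sigma\big),
\label{can}
\end{equation}
with the fold at $s=0$. Collapsing the circles at $s=\pm1$ produces the sphere bundle $\PP(1\oplus K)$.
\end{ex}

\section{Local existence}

We come now to Hitchin's theorem. If $X$ is not compact, the width $\epsilon$ in the statement is at first a positive smooth function on $X$. Rescaling $t$ by this function restores a product, and changes neither the involution nor the forms induced on the fold.

\begin{thm}
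Let $\beta_2=\eta_1\wedge\varphi$ and $\beta_3=\eta_2\wedge\varphi$ be closed analytic 2-forms on a real analytic 3-manifold $X$, where $\varphi\wedge d\varphi$ and $\eta_1\wedge\eta_2\wedge\varphi$ vanish nowhere. Then $X\times(-\epsilon,\epsilon)$ carries an $\alpha$-folded hyperk\"ahler structure, with involution $\tau(x,t)=(x,-t)$, whose three forms pull back to $0,\beta_2,\beta_3$ on $t=0$. Its germ along $X$ is naturally determined by $\beta_2$ and $\beta_3$.
\end{thm}

\begin{prf}
1. The 2-forms determine the 1-forms up to $\varphi\mapsto h\varphi$, $\eta_a\mapsto h^{-1}\eta_a+g_a\varphi$, and locally the 1-forms may be taken analytic. Such a change multiplies $\varphi\wedge d\varphi$ by $h^2$ and $\eta_1\wedge\eta_2\wedge\varphi$ by $h^{-1}$. Taking a real cube root, there is exactly one $\varphi$ for which
$$\varphi\wedge d\varphi=\eta_1\wedge\eta_2\wedge\varphi .$$
We use this $\varphi$, and call the common value $\mu$. It is an analytic volume form on $X$.

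Define the cross product of two 2-forms to be the 1-form
$$(i_U\mu)\times(i_V\mu)=\mu(U,V,\cdot\,).$$
In the coframe $\eta_1,\eta_2,\varphi$ we see that $\beta_2\times\beta_3=\varphi$. In coordinates with $\mu=dx_1\wedge dx_2\wedge dx_3$ this is the ordinary cross product of $\R^3$, the operator $d$ on 1-forms is the curl, and the wedge of a 1-form with a 2-form is their scalar product times $\mu$.

\medskip\noindent
2. Put $\beta_1=0$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, define closed 2-forms on $X$ by
\begin{equation}
B_{i,0}=\beta_i,\qquad
B_{i,n+1}=\frac1{n+1}\;d\!\sum_{p+q=n}B_{j,p}\times B_{k,q},
\label{rec}
\end{equation}
and set
\begin{equation}
B_i=\sum_{n\ge0}B_{i,n}t^n,\qquad A_i=B_j\times B_k,\qquad \omega_i=B_i+dt\wedge A_i .
\label{forms}
\end{equation}
No choices have been made, so a diffeomorphism which matches two sets of data, extended by the identity in $t$, matches the $\omega_i$. This is naturality.

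\medskip\noindent
3. We check that the series converge. Centre analytic coordinates with $\mu=dx_1\wedge dx_2\wedge dx_3$ at a point of $X$. Write $B\ll F$ if every Taylor coefficient of every component of $B$ is bounded in modulus by the corresponding coefficient of the function $F$. Since the $\beta_i$ are analytic, there are $C,r>0$ such that
$$\beta_i\ll C\rho,\qquad \rho=\big(1-(x_1+x_2+x_3)/r\big)^{-1}.$$
We claim that
$$B_{i,n}\ll c_n\rho^{2n+1},\qquad\text{where}\quad c_0=C,\quad c_{n+1}=\frac8r\sum_{p+q=n}c_pc_q .$$
Assume this up to $n$. A component of a cross product has two terms, so the sum in (\ref{rec}) is $\ll 2\sum c_pc_q\,\rho^{2n+2}$. A component of a curl also has two terms, and each partial derivative of $\rho^{2n+2}$ equals $2(n+1)\rho^{2n+3}/r$. The factor $n+1$ cancels the denominator in (\ref{rec}), which gives the claim for $n+1$.

Up to scale the $c_n$ obey the recursion for the Catalan numbers, so
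$$c_n=C\Big(\frac{8C}r\Big)^n\frac1{n+1}\binom{2n}n\le C\Big(\frac{32C}r\Big)^n .$$
Hence the series $B_i$ converge absolutely, as power series in $(x,t)$, for $\sum|x_l|<r/2$ and $|t|<r/(128C)$. Thus (\ref{forms}) defines analytic forms on a neighbourhood of $X\times\{0\}$.

\medskip\noindent
4. Let $d_X$ be the exterior derivative along $X$. We have $d_XB_i=0$, and (\ref{rec}) says that $\partial_tB_i=d_XA_i$. Therefore
$$d\omega_i=d_XB_i+dt\wedge(\partial_tB_i-d_XA_i)=0 .$$
Let $f$ be the scalar triple product of $B_1,B_2,B_3$. Since $A_i=B_j\times B_k$, we have $A_i\wedge B_l=\delta_{il}f\mu$ for all $i,l$. Hence
$$\omega_i\wedge\omega_l=dt\wedge(A_i\wedge B_l+A_l\wedge B_i)=2\delta_{il}\,f\,dt\wedge\mu ,$$
which is (\ref{hk}) with $\nu=2f\,dt\wedge\mu$.

\medskip\noindent
5. Starting from $\beta_1=0$, induction in (\ref{rec}) shows that $B_{1,n}=0$ for $n$ even and $B_{2,n}=B_{3,n}=0$ for $n$ odd. So $B_1,A_2,A_3$ are odd in $t$ and $A_1,B_2,B_3$ are even, which is (a). Next, $A_1=\varphi+O(t^2)$ and $B_1=t\,d\varphi+O(t^3)$, so
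$$f\mu=A_1\wedge B_1=t\,\varphi\wedge d\varphi+O(t^3),\qquad f=t+O(t^3).$$
This gives (b) on a small enough neighbourhood $|t|<\epsilon$. Finally, at $t=0$,
$$\omega_1=dt\wedge\varphi,\qquad \omega_2=\eta_1\wedge\varphi,\qquad \omega_3=\eta_2\wedge\varphi ,$$
which gives (c) and the stated pull-backs.
\end{prf}

\begin{rmks}

\noindent 1. The metric is just as explicit as the forms. The identity $(u\times v)\times(v\times w)=\det(u,v,w)\,v$ gives $A_j\wedge A_k=fB_i$. So for $t>0$ the coframe $e_0=f^{1/2}dt$, $e_i=f^{-1/2}A_i$ satisfies $\omega_i=e_0\wedge e_i+e_j\wedge e_k$, and
$$g=f\,dt^2+f^{-1}(A_1^2+A_2^2+A_3^2).$$
This is positive definite for $t>0$, and $\tau^*g=-g$.

\noindent 2. For the circle bundle of Section 2 put $\sigma=\eta_2-i\eta_1$, so that $d\varphi=\eta_1\wedge\eta_2$ and $d\sigma=\beta_2+i\beta_3$. Then $B_1=a\,d\varphi$, $B_2=b\beta_2$, $B_3=b\beta_3$, where $\dot a=b^2$, $\dot b=-ab$, $a(0)=0$ and $b(0)=1$. The series sum to $a=\tanh t$, $b=1/\cosh t$, and we recover (\ref{can}) with $s=\tanh t$.

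\noindent 3. The normalization of $\varphi$ in paragraph 1 is part of the canonical coframe which \cite{Biq} attributes to Bryant. If $B_i=i_{V_i}\mu$, the equation $\partial_tB_i=d_XA_i$ becomes Nahm's equation $\dot V_i+[V_j,V_k]=0$, and this is the link with Biquard's proof.

\noindent 4. Paragraphs 2 to 4 apply to any three closed analytic 2-forms and any analytic volume form. When the three forms are pointwise independent, $f$ does not vanish at $t=0$ and we get the existence part of the thickening theorem of Cartan and Bryant \cite{Bry},\cite{FLS}.
\end{rmks}

\section{$S^1$-invariance}

We adopt the setting of \cite[Section 10]{Hit}. Let $\Sigma$ be a compact connected Riemann surface, and let the circle act on $M=\PP(1\oplus K)$ by scalar multiplication in $K$, fixing two sections. An {\it $S^1$-invariant} folded structure on $M$ is one with the following two properties. The form $\omega_1$ is invariant and restricts on each fibre to an area form of total area $4\pi$. Secondly $\omega_2+i\omega_3=d(\Phi^*\theta)$, where $\theta$ is the tautological form on $K$ and the Higgs field $\Phi:M\to K$ is a smooth equivariant map over $\Sigma$ which identifies each half of $M$ with a disc bundle. In particular $\Phi$ vanishes precisely on the two fixed sections.

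Theorem 3 of \cite{Hit} is the following. Its proof there combines the Gauss--Bonnet theorem with a rescaling and an integral identity. We keep the reduction to the Toda equation of Boyer and Finley \cite{BF}, and then only have to look at a maximum. Related boundary value problems for that equation are solved in \cite{LL},\cite{CL}.

\begin{thm}
If $\PP(1\oplus K)\to\Sigma$ carries an $S^1$-invariant folded hyperk\"ahler structure, then $\Sigma$ is hyperbolic and the structure is the canonical model.
\end{thm}

\begin{prf}
1. Let $\xi$ generate the action. The 1-form $i_\xi\omega_1$ is closed and vanishes on a section of the sphere bundle, so it equals $ds$ for an invariant function $s$. This function is constant on each fixed section, has nonzero derivative along the meridians between them, and has range of length $4\pi/2\pi=2$. Normalizing the range to $[-1,1]$, we identify $M/S^1$ with $\Sigma\times[-1,1]$.

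For a local coordinate $z=x+iy$ write $\Phi^*\theta=w\,dz$, and for $|s|<1$ put $w=e^{u/2+i\phi}$. Then $x,y,s,\phi$ are coordinates, $\xi=\partial/\partial\phi$, and
$$\omega_1=d\phi\wedge ds+ds\wedge(a\,dx+b\,dy)+c\,dx\wedge dy ,$$
where $u,a,b,c$ are functions of $x,y,s$. With $\Omega=dw\wedge dz$, the relations $\omega_1\wedge\Omega=0$ and $2\omega_1^2=\Omega\wedge\bar\Omega$ give
\begin{equation}
a=-\tfrac12u_y,\qquad b=\tfrac12u_x,\qquad c=-\tfrac12(e^u)_s .
\label{abc}
\end{equation}
The equation $d\omega_1=0$ reads $c_s=b_x-a_y$, that is $u_{xx}+u_{yy}+(e^u)_{ss}=0$.

\medskip\noindent
2. Take a conformal metric $e^\lambda|dz|^2$ on $\Sigma$ of constant curvature $\kappa\in\{-1,0,1\}$, with Laplacian $\Delta=e^{-\lambda}(\partial_x^2+\partial_y^2)$, so that $\Delta\lambda=-2\kappa$. Then $F=e^{-\lambda}|w|^2$ is a continuous function on $\Sigma\times[-1,1]$. It vanishes at $s=\pm1$, and is smooth and positive in between. For $W=F-\kappa(s^2-1)$ the Toda equation becomes
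$$W_{ss}=-\Delta\log F,\qquad W|_{s=\pm1}=0 .$$

Let $\delta>0$ and suppose that $W+\delta s^2$ takes its maximum at a point with $|s|<1$. The function $F(\cdot,s)$ on $\Sigma$ then has a maximum there, so $\Delta\log F\le0$ and $(W+\delta s^2)_{ss}\ge2\delta>0$, which is impossible. Hence $W\le\delta$. The minimum of $W-\delta s^2$ gives $W\ge-\delta$ in the same way, and so $W=0$.

Since $F=\kappa(s^2-1)$ is positive, $\kappa=-1$. In an upper half-plane coordinate we then have $e^u=(1-s^2)/y^2$, and substitution in (\ref{abc}) gives the forms (\ref{can}).
\end{prf}

\begin{rmk}
At the two fixed sections the comparison in paragraph 2 uses only the continuity of $F$, and it makes no use of the involution.
\end{rmk}

\end{document}
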